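# Root-n estimation in respondent-driven sampling on sparse networks, without block labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Rohe and Roch proved that their post-stratified (PS) estimator for respondent-driven sampling has error $O(\sqrt{\log n/n})$ on a dense block model with observed labels. In the same sampling model, we give an estimator that uses no labels and has error $O(n^{-1/2})$ from every seed. It needs expected degrees only of order $\log N$ rather than $N$, and the network need not be a block model. The rate and the degree condition are optimal up to constants. For the PS estimator itself, we remove the logarithm and weaken the density assumption to expected degree $\sqrt n$. We show that this exponent cannot be lowered, so on sparse networks the new estimator can be polynomially more accurate than PS.

## 1. Setting and previous results

Let $G$ be a graph on $V=\{1,\dots,N\}$, $N\ge2$, with adjacency matrix $A$ and degrees $d_i=\sum_jA_{ij}$. Loops are allowed. Put $P_{ij}=A_{ij}/d_i$ and $\pi_i=d_i/\sum_jd_j$. The eigenvalues of $P$ are $1=\lambda_1(P)\ge\dots\ge\lambda_N(P)$, and $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$. For a deterministic $y:V\to[0,1]$ we want to estimate $\mu=N^{-1}\sum_iy(i)$.

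Let $\mathbb T$ be a deterministic tree with $n$ vertices and root $o$. Write $|\tau|$ for the depth of $\tau$ and $\tau^{(k)}$ for its ancestor $k$ generations up. In the Markov model of respondent-driven sampling (RDS), $X_o$ is the *seed*, and every other $X_\tau$ is drawn independently from the row $P(X_{\tau^{(1)}},\cdot)$. We observe $\mathbb T$, the outcomes $y(X_\tau)$ and the degrees $d_{X_\tau}$. We write $\mathbb P_x$ for the law of the sample given $G$ and $X_o=x$.

In the degree-corrected stochastic block model (DC-SBM), $V$ is split into blocks $V_1,\dots,V_K$. Edges are independent, and $i\in V_u$, $j\in V_v$ are joined with probability $\theta_i\theta_jB_{uv}$, where $\sum_{i\in V_k}\theta_i=1$. Put $B_{u*}=\sum_vB_{uv}$ and $p_{uv}=B_{uv}/B_{u*}$.

Suppose the block labels are observed. Let $\hat p_{uv}$ be the fraction of referrals from $V_u$ that land in $V_v$. Among the samples in $V_k$, let $\hat b_k$ be the mean of $1/d_{X_\tau}$, and let $\hat y_k$ be the mean of $y(X_\tau)$ with weights $1/d_{X_\tau}$. The PS estimator is
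$$\hat\mu_{\rm PS}=\frac{\sum_k\hat\pi_k\hat b_k\hat y_k}{\sum_k\hat\pi_k\hat b_k},\qquad \hat\pi_k=\Big(\sum_v\frac{\hat p_{kv}}{\hat p_{vk}}\Big)^{-1}.$$
We set it to $1/2$ when it is undefined.

**Theorem (Zhang–Rohe–Roch [19, Theorem 4.1]).** *Suppose $|V_k|\asymp N$, $\theta_i\asymp1/N$, $B_{uv}\asymp N^2$, $n\le N$, and $\mathbb T$ has bounded degree. For $\varepsilon,\varepsilon'>0$ there is $c$ such that, with probability $1-\varepsilon$ over $G$, for every seed $x$,*
$$\mathbb P_x\big(|\hat\mu_{\rm PS}-\mu|\le c\sqrt{\log n/n}\big)\ge1-\varepsilon'.$$

To my knowledge this is still the best finite-sample guarantee for a computable estimator under strong bottlenecks. The closest other results are as follows.

- With $m$ referrals per person, the Volz–Heckathorn estimator [17] can lose the root-$n$ rate once $m\lambda_2^2>1$ (Rohe [12]). Li and Rohe [10] prove central limit theorems below this threshold.
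- Roch and Rohe [11] show that generalized least squares (GLS) has variance $O(1/n)$ for a fixed graph and a complete binary tree. Yan, Hanlon, Roch and Rohe [18] obtain limit laws in which the seed bias of GLS is negligible. GLS requires the unknown covariance of the sample, and [11] proves no rate for its feasible versions.
- Fellows [4, 5] develops improved label-based estimators and a bootstrap for unobserved bottlenecks, and evaluates them by simulation.

## 2. New results

Let $Z_k(\alpha)$ be the number of descendants of $\alpha\in\mathbb T$ exactly $k$ generations below it. Fix $m>1$. Our only assumption on the tree is
$$\nu_k^2:=\sum_{\alpha\in\mathbb T}Z_k(\alpha)^2\le m^kn\qquad(k\ge0).\tag{T}$$
Since $\sum_\alpha Z_k(\alpha)\le n$, this holds if everyone has at most $m$ recruits. We do not require $n\le N$.

### The estimator

Choose an integer $r\ge1$ and a number $s\ge1$; the default is $s=1$. Let $F(i)=(y(i)/d_i,\,1/d_i)\in\mathbb R^2$ and $U=\{\tau:|\tau|\ge2r\}$. Form the ancestor averages
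$$a_j=\frac1{|U|}\sum_{\tau\in U}F(X_{\tau^{(2r-j)}}),\qquad j=0,\dots,2r.$$
Put $\kappa=s/(\sqrt n\,\min_\tau d_{X_\tau})$. Let $(\hat q,\hat c)$ minimize
$$\mathcal L(q,c)=\sum_{j=0}^r\Big|\sum_{i=0}^rq_ia_{i+j}-c\Big|^2+\kappa^2|q|^2$$
over $c\in\mathbb R^2$ and $q\in\mathbb R^{r+1}$ with $\sum_iq_i=1$, where $|\cdot|$ is the Euclidean norm. Define
$$\hat\mu_{r,s}=\hat c_1/\hat c_2,\quad\text{clipped to }[0,1].$$
Set $\hat\mu_{r,s}=1/2$ if $U=\emptyset$ or $\hat c_2\le0$.

This is a ridge regression, computable in time $O(rn+r^3)$. It finds a moving average that removes the drift of the $a_j$ across generations and reports the level that remains.

### The main theorem

Let $W$ be a symmetric matrix with entries in $[0,1]$, and let the $A_{ij}$, $i\le j$, be independent Bernoulli$(W_{ij})$ variables. Put
$$w_i=\sum_jW_{ij},\qquad d=\min_iw_i,\qquad \bar P_{ij}=\frac{W_{ij}}{w_i},\qquad\bar\pi_i=\frac{w_i}{\sum_jw_j}.$$

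**Theorem 1.** *Fix $m>1$, $\Lambda\ge1$, $\gamma\in(0,1)$ and $0<\rho<m^{-1/2}$. There is a constant $C$, depending only on these, with the following property. Suppose that*

- **(A1)** $\bar P_{ij}\le\Lambda\bar\pi_j$ *for all $i,j$, and* $N^{-1}\sum_iw_i\le\Lambda d$;
- **(A2)** $\lambda_2(\bar P)\le1-\gamma$;
- **(A3)** $d\ge C\log N$.

*Let $r_0=\#\{k\ge2:|\lambda_k(\bar P)|>\rho\}$. With probability at least $1-N^{-5}$ over $G$, for every seed $x$, every tree satisfying (T), every $r\ge\max(r_0,1)$ and all $s,t\ge1$,*
$$\mathbb P_x\Big(|\hat\mu_{r,s}-\mu|>C^r\,\frac{s+t/s}{\sqrt n}\Big)\le e^{-t}.$$

By (A1), $\operatorname{tr}\bar P^2\le\Lambda\sum_{i,j}\bar P_{ij}\bar\pi_i=\Lambda$. Hence $r_0\le\Lambda/\rho^2$ automatically, and no low-rank assumption is needed. The choice $s=1$ gives mean squared error $O(1/n)$. The choice $s=\sqrt t$ gives error $O(\sqrt{t/n})$ with confidence $1-e^{-t}$.

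For example, consider a DC-SBM with $\max B_{uv}\le b\min B_{uv}$ and $\theta_i\ge1/(bN)$, where $b>1$. For $i\in V_u$ and $j\in V_v$,
$$\frac{\bar P_{ij}}{\bar\pi_j}=\frac{B_{uv}\sum_kB_{k*}}{B_{u*}B_{v*}}\in[b^{-2},b^2].$$
So (A1) holds with $\Lambda=Kb^2$. By Doeblin's bound, all nontrivial eigenvalues of $\bar P$ have modulus at most $1-b^{-2}$. Since $\bar P$ has rank at most $K$, we may take $r=K$. This covers the setting of [19]. It also allows sparse graphs and unbounded $N\theta_i$.

Even $r$ need not be known.

**Corollary 2.** *There is one estimator $\tilde\mu$, using no labels and no tuning parameters, with the following property. Under the hypotheses and on the graph event of Theorem 1, for every $\delta>0$, every seed and every tree satisfying (T),*
$$\mathbb P_x\big(|\tilde\mu-\mu|>C_\delta/\sqrt n\big)\le\delta,$$
*where $C_\delta$ depends only on $\delta,m,\Lambda,\gamma,\rho$.*

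For a stationary seed no random graph model is needed.

**Theorem 3.** *Let $G$ be any connected graph whose mean degree is at most $\Gamma$ times its minimum degree. Suppose that $\lambda_2(P)\le1-\gamma$ with $\gamma\in(0,1)$, and that at most $r$ nontrivial eigenvalues of $P$ have modulus above $\rho$, where $\rho<m^{-1/2}$. If $X_o\sim\pi$ and (T) holds, then $\mathbb E|\hat\mu_{r,1}-\mu|\le C^r/\sqrt n$, with $C=C(m,\Gamma,\gamma,\rho)$.*

### The PS estimator

**Theorem 4.** *Fix $K$, $b$, $m$, $\varepsilon>0$, $\beta\in[0,1/2]$ and $0\le\lambda_0<m^{-\beta}$. There is a constant $C$ with the following property. Consider a DC-SBM with $\max B_{uv}\le b\min B_{uv}$, $b^{-1}\le N\theta_i\le b$ and $d\ge C\log N$. Suppose the nontrivial eigenvalues of $(p_{uv})$ have modulus at most $\lambda_0$. With probability at least $1-\varepsilon$ over $G$, for every seed $x$, every tree satisfying (T) and all $t\ge1$,*
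$$\mathbb P_x\Big(|\hat\mu_{\rm PS}-\mu|>C\sqrt t\,\Big(\frac1{\sqrt n}+\frac{n^{-\beta}}d\Big)\Big)\le e^{-t}.$$

The choice $\beta=0$ is always available. So the theorem of [19] holds without its logarithm whenever $d\ge\max(\sqrt n,\,C\log N)$. The next theorem shows that the second error term cannot be removed.

**Theorem 5.** *Fix an integer $m\ge2$ and numbers $0<\beta_*<\beta<1/2$, and put $\bar\lambda=m^{-\beta_*}$. Take two equal blocks $V_\pm$, with $\sigma_i=\pm1$ on $V_\pm$. Let $W_{ij}=\frac dN(1+\bar\lambda\sigma_i\sigma_j)$ and $y=\mathbf 1_{V_+}$, and let $\mathbb T$ be a complete $m$-ary tree. Suppose that $N\to\infty$, $\log N\ll d\ll N$ and $d\le n^{1/2-\beta}$. Then there is $c>0$ such that, with probability tending to one over $G$, for every seed $x$,*
$$\mathbb P_x\big(\sigma_x(\hat\mu_{\rm PS}-\mu)\ge n^{-\beta}/d\big)\ge c.$$

Take $N\asymp n$ and $d=n^a$, $0<a<1$, in this model. For $a<1/2-\beta_*$, Theorems 4 and 5 show that the error exponent of PS is exactly $a+\beta_*<1/2$, whereas $\hat\mu_{1,1}$ has error $O(n^{-1/2})$. Since $\beta_*$ can be arbitrarily small, the condition $d\ge\sqrt n$ cannot be replaced by $d\ge n^a$ for any $a<1/2$. In this example PS is the Salganik–Heckathorn estimator [13].

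Section 7 shows that the rate and condition (A3) in Theorem 1 are optimal up to constants.

### Sources of ideas, and scope

Roch and Rohe [11] prove their GLS bound by constructing a linear estimator from the known spectrum. Fitting a filter to the sequence it is meant to filter is the idea behind Shanks's transformation [15], its regularized form [14], and adaptive denoising [6, 7]. Lemma 6 below is a short version of the filter-commutation argument from that literature. Section 4 uses the leave-one-out method (see [1]) to prove an inequality of Doeblin–Fortet type [2]. Corollary 2 uses Lepski's method [9].

As in [19], all results concern sampling with replacement. The constants are not optimized and grow exponentially in $r$.

## 3. Analysis on a fixed graph

In this section $G$ is connected, with minimum degree $d_{\min}$ and mean degree at most $\Gamma d_{\min}$. Multiplying both $F$ and $\kappa$ by $d_{\min}$ does not change the estimator, and we do so from now on. Then $F=(f_1,f_2)$, where
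$$f_1(i)=\frac{d_{\min}\,y(i)}{d_i},\qquad f_2(i)=\frac{d_{\min}}{d_i}$$
take values in $[0,1]$. The vector $c^*=(\pi f_1,\pi f_2)$ satisfies $c_1^*=\mu c_2^*$ and $c_2^*\ge1/\Gamma$.

Call $q\in\mathbb R^{r+1}$ a *filter* if $\sum_iq_i=1$, and identify it with the polynomial $\sum_iq_iz^i$.

**Lemma 6.** *For every filter $q$ and every $c\in\mathbb R^2$, we have $|\hat c-c|\le\mathcal L(q,c)/\kappa$.*

*Proof.* Put $R_j=\sum_iq_ia_{i+j}-c$ and $\hat R_j=\sum_i\hat q_ia_{i+j}-\hat c$. Both filters sum to one, so
$$\hat c-c=\sum_j\hat q_jR_j-\sum_jq_j\hat R_j.$$
By Cauchy–Schwarz and the minimality of $(\hat q,\hat c)$,
$$\kappa|\hat c-c|\le\kappa|\hat q|\,|R|+|\hat R|\,\kappa|q|\le\sqrt{\mathcal L(\hat q,\hat c)\,\mathcal L(q,c)}\le\mathcal L(q,c).\qquad\square$$

**Lemma 7.** *Let $q$ be a filter with $\sum_i|q_i|\le M$, and put $\xi^2=\sum_{j=0}^r|\sum_iq_ia_{i+j}-c^*|^2$. Then*
$$|\hat\mu_{r,s}-\mu|\le6\Gamma^2M^2\Big(\frac s{\sqrt n}+\frac{\sqrt n\,\xi^2}s\Big).$$

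*Proof.* The bracket is at least $2\xi$, so we may assume $\xi\le1/(2\Gamma)$. Write $\kappa=\vartheta s/\sqrt n$, where $\vartheta=\max_\tau f_2(X_\tau)\le1$. The second coordinate of $\sum_iq_ia_i$ is at least $c_2^*-\xi\ge1/(2\Gamma)$ and at most $M\vartheta$. Hence $\vartheta\ge1/(2\Gamma M)$, and Lemma 6 gives
$$|\hat c-c^*|\le\frac{\xi^2}\kappa+\kappa M^2\le E:=2\Gamma M^2\Big(\frac s{\sqrt n}+\frac{\sqrt n\,\xi^2}s\Big).$$
If $E>1/(2\Gamma)$, the claim is trivial. Otherwise $\hat c_2\ge1/(2\Gamma)$, and
$$\Big|\frac{\hat c_1}{\hat c_2}-\mu\Big|=\frac{|(\hat c_1-c_1^*)-\mu(\hat c_2-c_2^*)|}{\hat c_2}\le3\Gamma E.\qquad\square$$

For a random variable $Y$ let $\|Y\|_\psi=\sup_{p\ge1}p^{-1/2}(\mathbb E|Y|^p)^{1/p}$. Markov's inequality gives
$$\mathbb P\big(|Y|>e\sqrt t\,\|Y\|_\psi\big)\le e^{-t}\qquad(t\ge1).\tag{1}$$
The next two lemmas hold, with an absolute constant $C$, in each of two settings:

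- **Fixed seed:** $\|Y\|_\star=\|Y\|_\psi$ under $\mathbb P_x$, and $\|g\|_\circ=\|g\|_\infty$.
- **Stationary seed:** $\|Y\|_\star=(\mathbb EY^2)^{1/2}$, and $\|g\|_\circ=\|g\|_\pi$.

In both settings $\|Pg\|_\circ\le\|g\|_\circ$.

**Lemma 8.** *Let $g:V\to\mathbb R$ and $l\ge0$, and let $S\subset\mathbb T$ be deterministic.*

*(a) If $|\tau|>l$ for all $\tau\in S$, then*
$$\Big\|\sum_{\tau\in S}\big(g(X_{\tau^{(l)}})-Pg(X_{\tau^{(l+1)}})\big)\Big\|_\star\le C\nu_l\|g\|_\circ.$$

*(b) If $|\tau|\ge l$ for all $\tau\in S$, then*
$$\Big\|\sum_{\tau\in S}g(X_{\tau^{(l)}})\Big\|_\star\le C\sum_{k\ge0}\nu_{l+k}\|P^kg\|_\circ.$$

*Proof.* (a) The sum equals $\sum_{\alpha\ne o}n_\alpha\big(g(X_\alpha)-Pg(X_{\alpha^{(1)}})\big)$, with deterministic weights $0\le n_\alpha\le Z_l(\alpha)$. In breadth-first order the terms are martingale differences. Use the Azuma–Hoeffding inequality in the first setting and orthogonality in the second.

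(b) Telescoping along each ancestral line, the sum equals
$$\sum_{k\ge0}\ \sum_{\tau\in S,\ |\tau|>l+k}\big(P^kg(X_{\tau^{(l+k)}})-P^{k+1}g(X_{\tau^{(l+k+1)}})\big)+\sum_{\tau\in S}P^{|\tau|-l}g(X_o).$$
Apply (a) for each $k$. In the last sum, at most $Z_{l+k}(o)\le\nu_{l+k}$ vertices have depth $l+k$. $\square$

**Lemma 9.** *Assume (T) and $\sqrt n\ge4rm^r$. Let $q$ be a filter that does not depend on the sample, with $M$ and $\xi$ as in Lemma 7. Put*
$$\Sigma=\max_{f\in\{f_1,f_2\}}\sum_{k\ge0}m^{k/2}\big\|P^kq(P)(f-\pi f)\big\|_\circ.$$
*Then $\|\xi\|_\star\le Cr^2m^r(M+\Sigma)/\sqrt n$.*

*Proof.* We have $|U|\ge n-\sum_{k<2r}\nu_k\ge n/2$. Consider one coordinate $f$ of $F$, and let $a_j$ now denote the corresponding coordinate. Applying Lemma 8(a) $j$ times gives
$$\Big\|a_j-\frac1{|U|}\sum_{\tau\in U}P^jf(X_{\tau^{(2r)}})\Big\|_\star\le\frac{Crm^r}{\sqrt n}.$$
Put $g=q(P)(f-\pi f)$. Then $\sum_iq_ia_{i+j}-\pi f$ differs from $|U|^{-1}\sum_{\tau\in U}P^jg(X_{\tau^{(2r)}})$ by a variable of norm at most $CMrm^r/\sqrt n$. By Lemma 8(b), the latter average has norm at most $Cm^r\Sigma/\sqrt n$. Sum over $j\le r$ and the two coordinates. $\square$

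**Proof of Theorem 3.** The claim is trivial if $\sqrt n<4rm^r$. Otherwise take
$$q(z)=\prod_{k\ge2:\ |\lambda_k(P)|>\rho}\frac{z-\lambda_k(P)}{1-\lambda_k(P)}.\tag{2}$$
This is a filter with $\sum_i|q_i|\le M=(2/\gamma)^r$. The function $g=q(P)(f-\pi f)$ lies in the span of the eigenvectors whose eigenvalues are in $[-\rho,\rho]$. Therefore
$$\|P^kg\|_\pi\le M\rho^k.\tag{3}$$
It follows that $\Sigma\le M/(1-\rho\sqrt m)$, and Lemma 9 gives $\mathbb E\xi^2\le C^r/n$. Take expectations in Lemma 7. $\square$

## 4. Every seed on a sparse random graph

To treat every seed we need (3) in the supremum norm. A direct comparison of norms loses a factor of order $\sqrt N$. The next proposition avoids this loss.

Put $H=A-W$, $D=\operatorname{diag}(d_i)$ and $\Delta=D^{-1}H$, so that $P=\Delta+D^{-1}W$. Call a function $v$ *local* if
$$v(i)=\frac1{d_i}\Big(w_iu_i+\sum_lA_{il}u_{il}\Big)$$
with deterministic $u_i,u_{il}\in[-1,1]$. Every deterministic $u:V\to[-1,1]$ is local, and so is $i\mapsto d\,u(i)/d_i$. For deterministic sets $S,S'$, the function $\mathbf 1_S\cdot P\mathbf 1_{S'}$ is also local.

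**Proposition 10.** *Assume (A1) and $\eta:=60\sqrt{\log N/d}\le1$. Prescribe a family of at most $N^3$ local functions. With probability at least $1-N^{-5}$ the following hold.*

*(i) $|d_i/w_i-1|\le\eta/10$ for all $i$, and $|\lambda_k(P)-\lambda_k(\bar P)|\le\eta$ for all $k$.*

*(ii) The formula $[h]=\sup_{k\ge0}\eta^{-k}\|\Delta^kh\|_\infty$ defines a finite norm on $\mathbb R^V$, and $[v]\le7$ for every $v$ in the family.*

*(iii) $[Ph]\le\eta[h]+14\Lambda\|h\|_\pi$ for every $h\in\mathbb R^V$.*

*Proof.* Put $\epsilon=\eta/10$, so that $\epsilon^2d=36\log N$. Note that $N\ge d>2000$. Write $\bar D=\operatorname{diag}(w_i)$ and $\|h\|_w^2=\sum_iw_ih(i)^2$.

*Step 1: concentration.* If $h$ is independent of row $x$ of $A$, Bernstein's inequality gives
$$\mathbb P\big(|(Hh)(x)|>\epsilon\sqrt{d\,w_x}\,\|h\|_\infty\big)\le2e^{-\epsilon^2d/3}=2N^{-12}.\tag{4}$$

We also use the matrix Bernstein inequality [16, Theorem 1.4]. It says that a sum of independent, centered, symmetric $N\times N$ matrices $Y_k$ with $\|Y_k\|\le R$ and $\|\sum_k\mathbb EY_k^2\|\le v$ has norm above $\epsilon$ with probability at most $2N\exp(-\epsilon^2/(2v+2R\epsilon/3))$. Write $\bar D^{-1/2}H\bar D^{-1/2}$ as a sum over pairs $i\le j$. Then we may take $R=v=1/d$.

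Combining this with (4) for $h=1$, outside an event of probability $4N^{-11}$ we have
$$|d_i-w_i|\le\epsilon w_i\ \text{ for all }i,\qquad\sum_j\frac{(Hh)(j)^2}{w_j}\le\epsilon^2\|h\|_w^2\ \text{ for all }h.\tag{5}$$

The matrix $Q=D^{-1/2}AD^{-1/2}$ is similar to $P$ and has norm one. Let $J=\operatorname{diag}\sqrt{d_i/w_i}$. Under (5), $\|JQJ-Q\|\le3\epsilon$ and $\|JQJ-\bar D^{-1/2}W\bar D^{-1/2}\|\le\epsilon$. Weyl's inequality now gives (i).

Under (5) we also have $\|\Delta h\|_w\le2\epsilon\|h\|_w$. Since $\|h\|_\infty\le\|h\|_w\le N\|h\|_\infty$,
$$\|\Delta^kh\|_\infty\le N(2\epsilon)^k\|h\|_\infty.\tag{6}$$
In particular $[h]$ is finite.

*Step 2: leaving out one vertex.* Let $v$ be local and put $v_k=\Delta^kv$. Fix $x$. For $j\ne x$ put $d_j^x=d_j-A_{jx}$ and define
$$v_0^x(j)=\frac{w_ju_j+\sum_{l\ne x}A_{jl}u_{jl}}{d_j^x},\qquad v_{k+1}^x(j)=\frac{\sum_{l\ne x}H_{jl}v_k^x(l)}{d_j^x}.$$
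Set $v_k^x(x)=0$, and interpret division by zero as zero. These vectors are independent of row $x$ of $A$. By (4), outside an event of probability $2N^{-10}$,
$$|(Hv_k^x)(x)|\le\epsilon\sqrt{d\,w_x}\,\|v_k^x\|_\infty\qquad\text{for all $x$ and all }k<N.\tag{7}$$

Assume (5) and (7). Then $w_j/2\le d_j^x\le d_j\le2w_j$. Let $\delta_k^x$ equal $v_k-v_k^x$ away from $x$ and zero at $x$. Put
$$S_k=\|v_k\|_\infty,\qquad e_k=\max_x\frac{\|\delta_k^x\|_w}{\sqrt{w_x}}.$$
These definitions give
$$\|v_k-v_k^x\|_w\le\sqrt{w_x}\,(S_k+e_k),\qquad\|v_k^x\|_\infty\le S_k+\sqrt{w_x/d}\;e_k.\tag{8}$$

At the vertex $x$,
$$d_xv_{k+1}(x)=(Hv_k^x)(x)+\big(H(v_k-v_k^x)\big)(x).$$
For $k<N$, (5), (7) and (8) show that each term on the right has modulus at most $\epsilon w_x(S_k+e_k)$. Hence
$$S_{k+1}\le4\epsilon(S_k+e_k).$$

At a vertex $j\ne x$,
$$d_j^x\,\delta_{k+1}^x(j)=\big(H(v_k-v_k^x)\big)(j)-A_{jx}v_{k+1}(j).$$
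Also $\sum_jA_{jx}/w_j\le2w_x/d\le w_x/4$. So (5) and (8) give
$$e_{k+1}\le2\epsilon(S_k+e_k)+S_{k+1}.$$
Together these bounds give $S_{k+1}+e_{k+1}\le10\epsilon(S_k+e_k)=\eta(S_k+e_k)$.

Initially $S_0\le3$. The identity $d_j^x\delta_0^x(j)=A_{jx}(u_{jx}-v_0(j))$ gives $e_0\le4$. Thus $S_k\le7\eta^k$ for $k\le N$. For $k>N$ the same bound follows from (6), because $N\le5^k$. Hence $[v]\le7$.

*Step 3: conclusion.* Apply Step 2 to the prescribed family and to the $N$ functions
$$g_l(i)=\frac{w_i}{d_i}\cdot\frac{\bar P_{il}}{\Lambda\bar\pi_l},$$
which are local by (A1). The total failure probability is at most $4N^{-11}+2(N^3+N)N^{-10}\le N^{-5}$. This proves (ii).

For every $h$ we have $D^{-1}Wh=\Lambda\sum_l\bar\pi_lh(l)g_l$. Since $\bar\pi\le2\pi$, it follows that $[D^{-1}Wh]\le14\Lambda\|h\|_\pi$. By definition $[\Delta h]\le\eta[h]$, and (iii) follows. $\square$

Note that $\|h\|_\pi\le\|h\|_\infty\le[h]$. Suppose that $\eta\le\rho/2$ and that $\|P^kh\|_\pi\le M\rho^k$ for all $k$. Iterating (iii) then gives
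$$\|P^kh\|_\infty\le\eta^k[h]+14\Lambda M\sum_{j<k}\eta^{k-1-j}\rho^j\le\big([h]+28\Lambda M/\rho\big)\rho^k.\tag{9}$$

**Proof of Theorem 1.** Put $\rho'=(\rho+m^{-1/2})/2$. Take the constant in (A3) so large that $\eta\le\min(\gamma/2,\ \rho'-\rho,\ \rho'/2)$. Apply Proposition 10 to the three functions $1$, $d/d_i$ and $d\,y(i)/d_i$. The resulting event does not depend on $x$, $\mathbb T$, $r$, $s$ or $t$.

On this event $\lambda_2(P)\le1-\gamma/2$, so $G$ is connected. At most $r_0$ nontrivial eigenvalues of $P$ have modulus above $\rho'$. Also $d/2\le d_{\min}\le2d$, and we may take $\Gamma=4\Lambda$.

Let $q$ be the filter (2) with $\rho'$ in place of $\rho$, and put $M=(4/\gamma)^r$. For $f\in\{f_1,f_2\}$, part (ii) gives $[f-\pi f]\le21$. Part (iii) gives $[Ph]\le15\Lambda[h]$ for all $h$. Hence $g=q(P)(f-\pi f)$ satisfies
$$[g]\le21M(15\Lambda)^r.$$
By (3) and (9), both with $\rho'$ in place of $\rho$, we obtain $\|P^kg\|_\infty\le C^r(\rho')^k$. Since $\rho'\sqrt m<1$, this gives $\Sigma\le C^r$ in the fixed-seed setting, after enlarging $C$.

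The theorem is trivial if $\sqrt n<4rm^r$. Otherwise Lemma 9 and (1) give $\xi^2\le C^rt/n$ with $\mathbb P_x$-probability at least $1-e^{-t}$. Lemma 7 completes the proof. $\square$

**Proof of Corollary 2.** Let $I_r$ be the set of points of $[0,1]$ within distance $e^{r^2}/\sqrt n$ of $\hat\mu_{r,1}$. It equals $[0,1]$ once $e^{r^2}\ge\sqrt n$. Let $\hat r$ be the least $r\ge1$ for which $\bigcap_{r'\ge r}I_{r'}$ is nonempty, and let $\tilde\mu$ be the midpoint of that intersection.

Theorem 1 with $t=r$ gives $\mathbb P_x(\mu\notin I_r)\le e^{-r}$ for all $r\ge R_0$, where $R_0$ depends only on $m,\Lambda,\gamma,\rho$. Choose an integer $R\ge R_0$ with $2e^{-R}\le\delta$. With probability at least $1-\delta$, we have $\mu\in I_r$ for all $r\ge R$. Then $\hat r\le R$, so both $\mu$ and $\tilde\mu$ lie in $I_R$. Thus $|\tilde\mu-\mu|\le2e^{R^2}/\sqrt n$. $\square$

## 5. Proof of Theorem 4

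Constants $c,C>0$ may depend on the parameters fixed in the theorem. The hypotheses give $w_i\le Cd$, $W_{ij}\le Cd/N$, $|V_k|\ge cN$ and $p_{uv}\ge c$. For $i\in V_u$ and $j\in V_v$ we have $\bar P_{ij}=p_{uv}\theta_j$, so $\bar P$ and $(p_{uv})$ have the same nonzero eigenvalues.

Write $\mathbf 1_k=\mathbf 1_{V_k}$. We work on the event of Proposition 10 for the functions $\mathbf 1_k$, $\mathbf 1_k\,d/d_i$, $\mathbf 1_k\,y\,d/d_i$ and $\mathbf 1_u\cdot P\mathbf 1_v$. We may take $\eta$ to be as small a constant as we need. On this event $\pi_i\asymp1/N$.

Let $\Pi$ be the orthogonal projection in $L^2(\pi)$ onto the functions that are constant on blocks, and put $\Pi^\perp=I-\Pi$. Inner products are taken in $L^2(\pi)$.

**Step 1: reduction to centered sums.** Put
$$p^G_{uv}=\frac{\langle\mathbf 1_u,P\mathbf 1_v\rangle}{\pi(V_u)},\qquad b_k=\frac{|V_k|}{\sum_{i\in V_k}d_i},\qquad\bar y_k=\frac1{|V_k|}\sum_{i\in V_k}y(i).$$
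Reversibility gives $p^G_{kv}/p^G_{vk}=\pi(V_v)/\pi(V_k)$, and $\pi(V_k)b_k$ is proportional to $|V_k|$. So the PS formula evaluated at $(p^G_{uv},b_k,\bar y_k)$ equals $\mu$ exactly.

Define the *test functions*
$$h_{uv}=\mathbf 1_u\cdot(P\mathbf 1_v-p^G_{uv}),\qquad h'_k(i)=\mathbf 1_k(i)\Big(\frac d{d_i}-d\,b_k\Big),\qquad h''_k(i)=\mathbf 1_k(i)\big(y(i)-\bar y_k\big)\frac d{d_i}.$$
Each test function $h$ satisfies $\Pi h=0$ and $[h]\le C$.

For $l\in\{0,1\}$ put $T_l(h)=n^{-1}\sum_{|\tau|\ge l}h(X_{\tau^{(l)}})$. Let $n_k$ be the number of samples in $V_k$, and $n'_u$ the number of referrals from $V_u$. Write $O_\psi(a)$ for a variable whose $\psi$-norm is at most $Ca$ for every seed. Then
$$\begin{aligned}
\tfrac{n'_u}n\,(\hat p_{uv}-p^G_{uv})&=T_1(h_{uv})+O_\psi(n^{-1/2}),\\
\tfrac{n_k}n\,(d\,\hat b_k-d\,b_k)&=T_0(h'_k),\\
\tfrac{n_k}n\,d\,\hat b_k\,(\hat y_k-\bar y_k)&=T_0(h''_k).
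\end{aligned}\tag{10}$$
The remainder in the first line is the martingale sum
$$n^{-1}\sum_{\tau\ne o}\mathbf 1_u(X_{\tau^{(1)}})\big(\mathbf 1_v(X_\tau)-P\mathbf 1_v(X_{\tau^{(1)}})\big).$$

For $i\in V_u$ we have $P\mathbf 1_v(i)=(w_i/d_i)p_{uv}+\Delta\mathbf 1_v(i)\ge p_{uv}/2-7\eta\ge c$. Apply Lemma 8(a) to block indicators, with $l=0$ and $l=1$. At most $1+\sqrt{mn}$ vertices have depth below two, so (1) gives
$$\mathbb P_x\big(n_k\ge cn\text{ and }n'_k\ge cn\text{ for all }k\big)\ge1-Ce^{-cn}.\tag{11}$$

**Step 2: two graph estimates.** We claim that, after discarding an event of probability at most $\varepsilon/2$,
$$\|\Pi^\perp P\|_{L^2(\pi)\to L^2(\pi)}\le\frac C{\sqrt d},\qquad\|\Pi Ph\|_\pi\le\frac Cd\quad\text{for every test function }h.\tag{12}$$

Lei and Rinaldo [8, Theorem 5.2] prove that if $d'\ge\max(N\max_{ij}W_{ij},\ \log N)$, then $\|A-W\|\le C\sqrt{d'}$ with probability at least $1-1/N$. Loops change this norm by at most one. Hence $\|\Delta\|\le C/\sqrt d$ on $L^2(\pi)$. Now
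$$P=\bar P+\Delta+\operatorname{diag}(w_i/d_i-1)\bar P,\qquad\Pi^\perp\bar P=0,\qquad\|\bar Pg\|_\infty\le C\|g\|_\pi.$$
By Markov's inequality, $\sum_i(d_i-w_i)^2\le CNd$ except with small probability. The first bound in (12) follows.

For the second bound it suffices, as $P$ is self-adjoint, to show $|\langle h,P\mathbf 1_v\rangle|\le C/d$ for all $v$. For $h=h_{uu'}=\mathbf 1_u\cdot\Pi^\perp P\mathbf 1_{u'}$, the inner product equals $\langle h,\Pi^\perp P\mathbf 1_v\rangle$. Both factors have norm at most $C/\sqrt d$.

Now let $h$ be $h'_k$ or $h''_k$. For $i\in V_k$ put
$$\zeta_i=d_i\big(P\mathbf 1_v(i)-p_{kv}\big)=\sum_jH_{ij}\big(\mathbf 1_v(j)-p_{kv}\big).$$
Since $h$ is supported on $V_k$ and $\pi h=0$,
$$\langle h,P\mathbf 1_v\rangle=\frac{\sum_{i\in V_k}h(i)\zeta_i}{\sum_jd_j}.$$
On $V_k$, the function $h$ is a combination of $1$, $d/d_i$ and $y(i)d/d_i$ with bounded coefficients. Replacing $d_i$ by $w_i$ in these three functions changes the numerator by at most $Cd^{-1}\sum_{i\in V_k}|d_i-w_i|\,|\zeta_i|$. By Cauchy–Schwarz, this bound has expectation at most $CN$.

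Each of the three resulting functions $u$ is deterministic and bounded by one, so $\mathbb E\big(\sum_{i\in V_k}u(i)\zeta_i\big)^2\le CNd$. By Markov's inequality, except with small probability, the numerator has modulus at most $C(N+\sqrt{Nd})\le2CN$. The denominator is at least $Nd/2$. This proves (12).

**Step 3: slow eigenvectors.** Put $\rho=1/(2\sqrt m)$ and fix an orthonormal eigenbasis of $P$ that contains the constant function. Call a nonconstant basis vector $\phi$ *slow* if its eigenvalue $\lambda$ has $|\lambda|>\rho$. There are at most $K-1$ slow vectors, and each has $|\lambda|\le\lambda_0+\eta$.

Proposition 10(iii) gives $|\lambda|[\phi]\le\eta[\phi]+14\Lambda$, so $[\phi]\le28\Lambda/\rho$. By (12), $\|\Pi^\perp\phi\|_\pi=\|\Pi^\perp P\phi\|_\pi/|\lambda|\le C/\sqrt d$. For a test function $h$ we therefore have
$$|\lambda\langle h,\phi\rangle|=\big|\langle\Pi Ph,\phi\rangle+\langle\Pi^\perp Ph,\Pi^\perp\phi\rangle\big|\le C/d.\tag{13}$$

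The remainder $h^\circ=h-\sum_{\phi\text{ slow}}\langle h,\phi\rangle\phi$ satisfies $[h^\circ]\le C$ and $\|P^kh^\circ\|_\pi\le C\rho^k$. By (9) and Lemma 8(b),
$$T_l(h)=\sum_{\phi\text{ slow}}\langle h,\phi\rangle\,T_l(\phi)+O_\psi(n^{-1/2}).\tag{14}$$

Next, $\nu_k\le\min(n,\,m^{k/2}\sqrt n)\le n^{1-\beta}m^{\beta k}$, and $(\lambda_0+\eta)m^\beta\le1-c$. So Lemma 8(b) gives $T_l(\phi)=O_\psi(n^{-\beta})$. By (13) and (14), every right side in (10) is $O_\psi(n^{-1/2}+n^{-\beta}/d)$.

**Step 4: conclusion.** Put $E=\sqrt t\,(n^{-1/2}+n^{-\beta}/d)$. The error of PS is at most one, so we may assume that $E$ is smaller than a suitable constant. In particular $t/n$ is small.

We have $d\,\hat b_k\asymp1$ whenever $n_k>0$. So (1), (10) and (11) show that, with probability at least $1-e^{-t}$, the vector $(\hat p_{uv},d\,\hat b_k,\hat y_k)$ is within $CE$ of $(p^G_{uv},d\,b_k,\bar y_k)$. The PS formula has bounded derivatives in a fixed neighborhood of the latter point, because $p^G_{uv}\ge c$ and $d\,b_k\asymp1$. Its value at that point is $\mu$. The theorem follows. $\square$

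## 6. Proof of Theorem 5

Fix $\varepsilon>0$ and work on the graph event of Section 5. Here $w_i=d$ and $\eta\to0$. Uniformly in $i$, we have $d_i=(1+o(1))d$ and $\pi_i=(1+o(1))/N$. There is exactly one slow vector $\phi$, and its eigenvalue is $\lambda=\bar\lambda+o(1)$.

**Step 1: the slow vector.** We have $\lambda\phi=\Delta\phi+\operatorname{diag}(d/d_i)\bar P\phi$ and $\|\Delta\phi\|_\infty\le\eta[\phi]=o(1)$. So $\phi$ is uniformly within $o(1)$ of a function that is constant on blocks. Since $\pi\phi=0$ and $\|\phi\|_\pi=1$, we may choose its sign so that $\|\phi-\sigma\|_\infty=o(1)$.

Put $\chi=\Pi^\perp P\sigma$. By (12),
$$\lambda\,\Pi^\perp\phi=\chi+\Pi^\perp P(\phi-\sigma)=\chi+o(d^{-1/2})\quad\text{in }L^2(\pi).\tag{15}$$

**Step 2: the coefficients in (14).** Put
$$\zeta_i=d_i\big(P\sigma(i)-\bar\lambda\sigma_i\big)=\sum_jH_{ij}(\sigma_j-\bar\lambda\sigma_i),\qquad\omega_i=d_i-d=\sum_jH_{ij}.$$
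These variables are centered, and
$$\mathbb E\zeta_i^2=(1-\bar\lambda^2)d+O(d^2/N),\qquad\mathbb E\zeta_i\omega_i=O(d^2/N).$$

The pairs $(\zeta_i,\omega_i)/\sqrt d$ have bounded fourth moments. The pairs at $i\ne j$ become independent when their common summand $H_{ij}$ is deleted, and this changes them by $O(d^{-1/2})$. By Chebyshev's inequality, the averages over either block of
$$\zeta_i/\sqrt d,\qquad\omega_i/\sqrt d,\qquad\zeta_i^2/d,\qquad\zeta_i\omega_i/d$$
therefore converge in probability to $0$, $0$, $1-\bar\lambda^2$ and $0$. We restrict to an event of probability $1-o(1)$ on which the deviations are $o(1)$.

We have $\chi=\Pi^\perp(\zeta_i/d_i)$ and $h'_\pm=-\mathbf 1_\pm\cdot\Pi^\perp(\omega_i/d_i)$. Hence, up to errors $o(d^{-1/2})$ in $L^2(\pi)$, $\chi$ equals $\zeta/d$ and $h'_\pm$ equals $-\mathbf 1_\pm\,\omega/d$. Also
$$h_{-+}=\tfrac12\mathbf 1_-\chi,\qquad h_{+-}=-\tfrac12\mathbf 1_+\chi.$$
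These four test functions have norm $O(d^{-1/2})$ and satisfy $\langle h,\phi\rangle=\langle h,\Pi^\perp\phi\rangle$. Put $a=(1-\bar\lambda^2)/(4\bar\lambda)$. Then (15) gives
$$\langle h_{-+},\phi\rangle=\frac{a+o(1)}d,\qquad\langle h_{+-},\phi\rangle=-\frac{a+o(1)}d,\qquad\langle h'_\pm,\phi\rangle=\frac{o(1)}d.\tag{16}$$

**Step 3: the influence of the seed.** Let $L$ be the depth of $\mathbb T$, so that $n/2\le m^L\le n$. Since $\bar\lambda\sqrt m>1$, Lemma 8(b) gives
$$\|T_l(\phi)\|_\psi\le Cn^{-1/2}\sum_{k\le L}(\lambda\sqrt m)^k\le C'\lambda^L.$$
For large $N$ the constant $C'$ depends only on $m$ and $\bar\lambda$. Also, for large $N$,
$$\sigma_x\,\mathbb E_xT_1(\phi)=\frac{\sigma_x\phi(x)}n\sum_{k=1}^Lm^k\lambda^{k-1}\ge\frac{\lambda^L}4.$$
Any variable $Y$ with $\mathbb EY>0$ satisfies the Paley–Zygmund inequality $\mathbb P(Y\ge\mathbb EY/2)\ge(\mathbb EY)^2/(4\mathbb EY^2)$. Hence
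$$\mathbb P_x\big(\sigma_xT_1(\phi)\ge\lambda^L/8\big)\ge2c,\tag{17}$$
where $c>0$ does not depend on $\varepsilon$.

**Step 4: conclusion.** Put $E=\lambda^L/d$. Since $\lambda\to m^{-\beta_*}$ and $\beta>\beta_*$, we have $n^{-1/2}\le n^{-\beta}/d=o(E)$. By (10), (11), (14) and (16), uniformly in the seed,
$$\frac{n'_-}n(\hat p_{-+}-p^G_{-+})=\frac adT_1(\phi)+o_P(E),\qquad\frac{n'_+}n(\hat p_{+-}-p^G_{+-})=-\frac adT_1(\phi)+o_P(E),$$
and $\log(\hat b_\pm/b_\pm)=o_P(E)$.

Here $\hat y_+=1$ and $\hat y_-=0$, and the graph-level values give $\mu=1/2$ exactly. Therefore
$$\log\frac{\hat\mu_{\rm PS}}{1-\hat\mu_{\rm PS}}=\log\frac{\hat p_{-+}}{p^G_{-+}}-\log\frac{\hat p_{+-}}{p^G_{+-}}+\log\frac{\hat b_+}{b_+}-\log\frac{\hat b_-}{b_-}.$$
We have $n'_\pm\le n$, and the logarithm has derivative at least one on $(0,1]$. So on the event in (17), apart from probability $o(1)$, the product of $\sigma_x$ and the right side is at least $aE/8$. For large $N$ this implies
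$$\sigma_x(\hat\mu_{\rm PS}-\tfrac12)\ge aE/40\ge n^{-\beta}/d.$$
The graph event has probability at least $1-\varepsilon-o(1)$. Since $\varepsilon$ is arbitrary and $c$ does not depend on it, the theorem follows. $\square$

## 7. Optimality of Theorem 1

**Proposition 11.** *Let $1\le k\le N/3200$. There is a distribution of $y\in\{0,1\}^V$, depending only on $N$ and $k$, with the following property. Suppose the sample always contains at most $k$ distinct individuals. Then every estimator, even one that knows $G$ and the sampled identities, has error at least $1/(40\sqrt k)$ with probability at least $1/4$.*

*Proof.* We use the standard two-point argument. Put $a=1/(20\sqrt k)$, choose a uniformly random sign, and draw the $y(i)$ independently from Bernoulli$(1/2\pm a)$.

The walk is independent of $y$ and reveals at most $k$ of its values. So the two laws of the data have Kullback–Leibler divergence at most $10ka^2$. By Pinsker's inequality their total variation distance is at most $1/8$. Every guess of the sign is therefore wrong with probability at least $7/16$.

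By Chebyshev's inequality, $\mu$ is within $a/2$ of $1/2\pm a$ except with probability $1/(Na^2)\le1/8$. When this holds and the estimation error is below $a/2$, comparing the estimate with $1/2$ recovers the sign. So the error is at least $a/2$ with probability at least $5/16$. $\square$

Taking $k=n\le N/3200$ shows that the rate $n^{-1/2}$ cannot be improved on any graph.

Now let $W_{ij}=d/N$ with $1\le d\le\frac13\log N$. Conditions (A1) and (A2) hold. With probability tending to one, $G$ has a component with two vertices [3]. From a seed in that component, Proposition 11 applies with $k=2$, however large $n$ is. The distribution of $y$ does not depend on $G$. By averaging, every estimator therefore has a deterministic $y$ on which its error from such a seed exceeds a positive constant with probability at least $1/4-o(1)$. So no estimator is consistent from every seed, and (A3) is optimal up to its constant.
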